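\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\irn{\int_{\mathbb{R}^N}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\sm{\smallsetminus}

\title{The uniqueness threshold for a Schr\"odinger system\\ with shrinking regions of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of a competitive Schr\"odinger system in $\rn$, $N\ge3$, with nonlinearities of degree $2p-1$, whose components are attracted to balls of radius $\eps$ with distinct centers. We prove that, as $\eps\to0$, all nonnegative solutions have the same limit profile, with no assumption on their energy. If $p\ge\frac{N-1}{N-2}$, the system has exactly one nonnegative solution for small $\eps$. This range is optimal: for every smaller $p$ we construct systems that have as many nonnegative solutions as we wish for all small $\eps$.

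\smallskip
\emph{Key words and phrases.} Shrinking regions of attraction, competitive system, limit profile, uniqueness, Serrin exponent, dead cores.

\smallskip
\emph{2020 Mathematics Subject Classification.} 35J47, 35A02, 35B40, 35B45.
\end{abstract}

\section{Introduction}

We are concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta v_i+v_i=\mu_iQ_\eps(x-y_i)|v_i|^{2p-2}v_i+\sum\limits_{j\ne i}\lambda_{ij}|v_j|^p|v_i|^{p-2}v_i,\\
v_i\in H^1(\rn),\quad v_i\neq0,\quad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Here $N\ge3$, $1<p<\frac N{N-2}$, $y_i\in\rn$, $\mu_i>0$ and $\lambda_{ij}=\lambda_{ji}<0$. The weight $Q_\eps$ equals $1$ in the ball $B_\eps=B_\eps(0)$ and $-1$ elsewhere. We call a solution \emph{nonnegative} if all of its components are. Throughout the paper,
\[
q:=2p-1,\qquad a:=\frac1{p-1},\qquad p_S:=\frac{N-1}{N-2},\qquad L:=a(a+2-N),\qquad E:=D^{1,2}(\rn)\cap L^{2p}(\rn).
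\]
Thus $ap=a+1$, $aq=a+2$ and $\Delta|x|^{-a}=L|x|^{-a-2}$. We have $L>0$ if and only if $p<p_S$, that is, if and only if $q$ lies below the Serrin exponent $\frac N{N-2}$.

This system was introduced by Clapp, Salda\~na and Szulkin \cite{css}. They proved that it has a nonnegative least energy solution for every $\eps>0$ \cite[Theorem 1.1]{css}. Their main result for distinct centers \cite[Theorem 1.2]{css} states that, along a subsequence, the rescaled components of nonnegative \emph{least energy} solutions converge in $E$ to multiples of \emph{some} least energy solutions of
\begin{equation}\label{lim}
-\Delta U=Q_1(x)U^q\qquad\text{in }\rn.
\end{equation}
Our aim is to describe all nonnegative solutions of \eqref{sys} for small $\eps$, and to decide when there is only one. We begin with the limit equation.

\begin{theorem}\label{thm:limit}
Equation \eqref{lim} has exactly one nontrivial nonnegative solution $U\in L^\infty_{loc}(\rn)$. It is positive, radial and decreasing, and it belongs to $E$. It is nondegenerate: if $\psi\in D^{1,2}(\rn)$ solves $-\Delta\psi=qQ_1U^{q-1}\psi$, then $\psi=0$.
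\end{theorem}

The next result removes the least energy hypothesis and the passage to a subsequence from \cite[Theorem 1.2]{css}, and adds uniform convergence. No bound on the solutions is assumed.

\begin{theorem}\label{thm:profile}
Let $i$ be such that $y_i\ne y_j$ for all $j\neq i$. Let $\eps_n\to0$, and let $\boldsymbol v_n$ be any nonnegative solution of \eqref{sys} with $\eps=\eps_n$. Then
\[
\eps_n^a\,v_{n,i}(y_i+\eps_n\,\cdot\,)\to\mu_i^{-a/2}U\qquad\text{in $E$ and uniformly in }\rn.
\]
If $p\ge p_S$, then $v_{n,i}\to0$ uniformly in $\rn\sm B_\delta(y_i)$ for every $\delta>0$. If $p<p_S$, there are $c,\delta>0$ such that $v_{n,i}(x)\ge c|x-y_i|^{-a}$ for $\eps_n\le|x-y_i|\le\delta$ and all large $n$.
\end{theorem}

Vanishing away from the centers was observed in \cite[Section 6]{css}, in the $L^{2p}$-sense, for $p>p_S$. The last statement shows that it fails below $p_S$. There the components keep interacting at distances of order one, although their profiles decouple. Our two main results show that the same exponent governs uniqueness. Let $\kappa$ be the largest eigenvalue of the symmetric matrix with zero diagonal and off-diagonal entries $|\lambda_{ij}|/\sqrt{\mu_i\mu_j}$.

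\begin{theorem}\label{thm:unique}
Let $y_1,\ldots,y_\ell$ be distinct. Assume that $p\ge p_S$, or that $p<p_S$ and $4pL\kappa<(N-2)^2$. Then, for all sufficiently small $\eps$, the system \eqref{sys} has exactly one nonnegative solution.
\end{theorem}

This covers the cubic system in $\mathbb R^3$, for which $p=p_S=2$, with arbitrary $\ell$, $\mu_i$ and $\lambda_{ij}$.

\begin{theorem}\label{thm:nonunique}
Let $1<p<p_S$ and $m\in\mathbb N$. There exist $\ell$, distinct points $y_1,\ldots,y_\ell$, and numbers $\mu_i>0$ and $\lambda_{ij}=\lambda_{ji}<0$ such that \eqref{sys} has at least $2^m$ nonnegative solutions for all sufficiently small $\eps$.
\end{theorem}

Hence, in every dimension $N\geq3$, \emph{uniqueness for small $\eps$ holds for all systems with distinct centers if and only if $p\ge\frac{N-1}{N-2}$}. By Theorem~\ref{thm:profile}, the solutions in Theorem~\ref{thm:nonunique} cannot be told apart by their limit profiles. Our examples have many components. We do not determine the threshold for a fixed $\ell$, nor whether least energy solutions are always unique when $p<p_S$.

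Concentration for a single equation with a shrinking region of attraction was discovered by Ackermann and Szulkin \cite{as}. Fang and Wang \cite{fw} identified the limit equation \eqref{lim} and showed that it has a positive solution in $E$. Symmetry and decay of its least energy solutions were studied in \cite{chs}. The closest uniqueness result we know of is due to Clapp, Morales-Encinos, Salda\~na and Soares \cite{cmss}. For a general smooth bounded region of attraction and $p$ close to $1$, they prove that the limit equation has a unique positive least energy solution and that its positive solutions are nondegenerate. They ask whether all positive solutions coincide for such $p$, and they obtain sharp decay rates for $p\le p_S$. For the ball, Theorem~\ref{thm:limit} answers their question in the whole subcritical range. For other regions uniqueness may fail \cite{cps,cmss}. Sign-changing solutions of a related system are considered in \cite{fz}.

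Several of our tools are classical: moving planes \cite{bn,d}, the blow-up method \cite{gs2}, the Keller--Osserman estimate \cite{k,o}, and the derivation of uniqueness from nondegeneracy of a limit problem, as in \cite{dgp}. The role of the Serrin exponent reflects the removability theorem of Brezis and V\'eron \cite{bv}. The proof of Theorem~\ref{thm:nonunique} exploits the dead cores produced by sublinear couplings, which are studied by Tavares, Verzini and Yu \cite{tvy}. It also borrows from Cioranescu and Murat \cite{cm} the idea that many small obstacles act as a single absorbing medium.

Section~\ref{sec:limit} deals with the limit equation. Theorems~\ref{thm:profile}, \ref{thm:unique} and \ref{thm:nonunique} are proved in Sections~\ref{sec:profile}, \ref{sec:unique} and \ref{sec:non}. The Appendix contains the Liouville theorem needed for the a priori bound.

\section{The limit equation}\label{sec:limit}

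Bounded solutions of our equations lie in $W^{2,s}_{loc}$ for all $s<\infty$, and hence are of class $\mathcal C^1$. We use three standard facts.

The first is \emph{comparison}. Let $F(x,s)$ be nondecreasing in $s\ge0$. Suppose that $u\ge0$ and $\Delta u\le F(x,u)$ in an open set $O$, and that $\Delta\psi\ge F(x,\psi)$ in $O\cap\{\psi>0\}$. If $\psi\le u$ on $\partial O$ and $\limsup(\psi-u)\le 0$ at infinity, then $\psi\le u$ in $O$. Indeed, $\psi-u$ is subharmonic where it is positive.

The second is the Keller--Osserman estimate \cite{k,o}: there is $C=C(N,p)$ such that
\begin{equation}\label{KO}
u\ge0,\quad\Delta u\ge\mu u^q\ \text{ in }B_r(x)\qquad\Longrightarrow\qquad u(x)\le C\mu^{-a/2}r^{-a}.
\end{equation}

Third, if $u\ge0$ is subharmonic outside $B_r(y)$ and tends to $0$ at infinity, then
\begin{equation}\label{ext}
u(x)\le\Big(\frac r{|x-y|}\Big)^{N-2}\max_{\partial B_r(y)}u\qquad\text{for }|x-y|\ge r.
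\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
A positive solution in $E$ exists by \cite{fw}, and it is locally bounded by elliptic regularity. Let $U$ be any nontrivial nonnegative locally bounded solution. It is positive by the strong maximum principle. By \eqref{KO} and interior gradient estimates,
\begin{equation}\label{decay0}
U(x)+|x||\nabla U(x)|\le C|x|^{-a}.
\end{equation}

\emph{Symmetry.} For $\lambda\le0$ put $H_\lambda:=\{x_1<\lambda\}$, $x^\lambda:=(2\lambda-x_1,x_2,\ldots,x_N)$ and $d_\lambda(x):=U(x^\lambda)-U(x)$. Then
\[
-\Delta d_\lambda=Q_1c_\lambda d_\lambda+\big(Q_1(x^\lambda)-Q_1(x)\big)U(x^\lambda)^q\quad\text{in }H_\lambda,\qquad 0\le c_\lambda\le C.
\]
The last term is nonnegative, and it is not identically zero if $\lambda<0$. Let $e:=\one_{H_\lambda}\max\{-d_\lambda,0\}$. Testing with the compactly supported function $(e-\eta)^+$ and letting $\eta\downarrow0$, we get from the Sobolev and H\"older inequalities
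\[
\|e\|^2_{L^{2^*}(\rn)}\le C\int_{B_1}e^2\le C\,|B_1\cap\{e>0\}|^{2/N}\|e\|^2_{L^{2^*}(B_1)},\qquad 2^*:=\tfrac{2N}{N-2}.
\]
So $d_\lambda\ge0$ in $H_\lambda$ whenever $|B_1\cap\{e>0\}|$ is small, and in particular for $\lambda\le-1$. If $d_{\lambda_0}\ge0$ in $H_{\lambda_0}$ for some $\lambda_0<0$, then $d_{\lambda_0}>0$ there by the strong maximum principle, so this measure is small for $\lambda$ near $\lambda_0$. Therefore $d_0\ge0$ in $H_0$. The direction was arbitrary, so $U$ is radial. The function $r^{N-1}U'$ is strictly decreasing on $(0,1)$ and strictly increasing on $(1,\infty)$. Since $U\to0$, it follows that $U'<0$ on $(0,\infty)$.

\emph{Uniqueness.} Let $V$ be another solution. If $V(0)=U(0)$, then $V=U$ by uniqueness for the initial value problem. Otherwise we may assume that $s^aV(0)=U(0)$ with $s>1$. The function $V_s(r):=s^aV(sr)$ solves $-\Delta V_s=Q_{1/s}V_s^q$, so $V_s=U$ on $[0,1/s]$. The difference $g:=V_s-U$ satisfies $\Delta g=V_s^q+U^q>0$ on $(1/s,1)$ and $\Delta g=V_s^q-U^q$ on $(1,\infty)$. Hence $g>0$ and $g'>0$ on $(1/s,\infty)$. This is impossible, as $g\to0$.

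\emph{Nondegeneracy.} Let $f(r)$ be the coefficient of $\psi$ along a spherical harmonic with eigenvalue $\nu$. Then $f\in\mathcal C^1[0,\infty)$, $\int_0^\infty(f'^2+r^{-2}f^2)r^{N-1}dr<\infty$, $f(r)\to0$ as $r\to\infty$, and
\[
\mathcal L_\nu f:=-f''-\tfrac{N-1}rf'+\tfrac\nu{r^2}f-qQ_1U^{q-1}f=0.
\]
It suffices to show that $f(1)=0$. Indeed, the maximum principle then gives $f=0$ on $[1,\infty)$, so $f'(1)=0$ and $f\equiv0$. We use the jump relation $U''(1^+)-U''(1^-)=2U(1)^q$.

Let $\nu=0$. The function $\Theta:=aU+rU'$ solves $\mathcal L_0\Theta=0$ for $r\ne1$, and tends to $0$ by \eqref{decay0}. The Wronskian $r^{N-1}(\Theta'f-\Theta f')$ is constant on $(0,1)$, and the constant is $0$ by regularity at the origin. It also vanishes on $(1,\infty)$, because there the decaying solutions are determined by their value at $1$, and so are proportional. Its jump at $r=1$ is $2U(1)^qf(1)$. Thus $f(1)=0$.

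Let $\nu\ge N-1$. The positive function $g:=-U'$ satisfies $\mathcal L_{N-1}g=2U(1)^q\delta_{r=1}$. Given $\vp\in\mathcal C_c^\infty(0,\infty)$, multiply this equation by $r^{N-1}\vp^2/g$. Since $g'(\vp^2/g)'\le\vp'^2$, we get
\[
\int_0^\infty\Big(\vp'^2+\frac\nu{r^2}\vp^2-qQ_1U^{q-1}\vp^2\Big)r^{N-1}dr\ge\frac{2U(1)^q}{g(1)}\,\vp(1)^2.
\]
As $U^{q-1}\le Cr^{-2}$, this extends by density to $\vp=f$, for which the left-hand side is zero. Again $f(1)=0$.
\end{proof}

\begin{lemma}\label{lem:decay}
$\limsup_{r\to\infty}rU(r)^{p-1}\le\sqrt{L^+}$, where $L^+:=\max\{L,0\}$.
\end{lemma}

\begin{proof}
Let $b:=\limsup_{r\to\infty}r^aU(r)$, which is finite, and choose $r_n\to\infty$ with $r_n^aU(r_n)\to b$. A subsequence of $r_n^aU(r_n\,\cdot\,)$ converges locally in $\rn\sm\{0\}$ to a solution of $\Delta Z=Z^q$. We have $Z\le b|x|^{-a}$, with equality on $\partial B_1$. Comparing Laplacians there gives $b^q\le Lb$, so $b^{2p-2}\le L^+$.
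\end{proof}

\section{The limit profile of nonnegative solutions}\label{sec:profile}

We treat each component as a solution of a single equation, with the other components frozen. Fix $\omega\in(0,1]$, $y\in\rn$ and $\mu,\delta,\Lambda>0$. Let $\cP$ be the set of nonnegative $P\in L^2(\rn)\cap L^\infty(\rn)$ with $P\le\Lambda$ in $B_\delta(y)$. For $P\in\cP$ consider
\begin{equation}\label{frozen}
-\Delta v+\omega^2v+P(x)v^{p-1}=\mu Q_\eps(x-y)v^q,\qquad v\in H^1(\rn),\quad v\ge0,\quad v\ne0.
\end{equation}
Since $-\Delta v\le\mu v^q$ and $q$ is subcritical, each solution is bounded. It is subharmonic outside $B_\eps(y)$, and tends to $0$ at infinity by \eqref{KO}. The same holds for the components of a nonnegative solution of \eqref{sys}. The function $w(x):=\mu^{a/2}\eps^av(y+\eps x)$ solves
\begin{equation}\label{rescaled}
-\Delta w+\eps^2\omega^2w+P_\eps w^{p-1}=Q_1w^q,\qquad P_\eps\ge0,\qquad P_\eps\le C\eps^{ap}\ \text{ in }B_{\delta/\eps}.
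\end{equation}

\begin{proposition}\label{prop:conv}
Let $\eps_n\to0$ and $P_n\in\cP$, and let $v_n$ solve \eqref{frozen} with these data. Then the rescaled functions $w_n$ converge to $U$ in $E$ and uniformly in $\rn$.
\end{proposition}

\begin{proof}
The maximum $M_n$ of $w_n$ is attained at some $\xi_n\in\overline B_1$. Testing \eqref{rescaled} with $w_n$ gives
\begin{equation}\label{test}
\irn|\nabla w_n|^2+\int_{|x|>1}w_n^{2p}\le\int_{B_1}w_n^{2p}\le CM_n^{2p-2}\irn|\nabla w_n|^2.
\end{equation}
So $M_n$ is bounded away from $0$.

Suppose that $M_n\to\infty$ along a subsequence, and set $z_n(x):=M_n^{-1}w_n(\xi_n+M_n^{-1/a}x)$. Then $0\le z_n\le z_n(0)=1$ and
\[
-\Delta z_n=Q_1(\xi_n+M_n^{-1/a}x)z_n^q+o(1)
\]
uniformly on compact sets. A subsequence of the balls $M_n^{1/a}(B_1-\xi_n)$ converges to $\rn$ or to a half-space. After a rigid motion we obtain a nontrivial bounded nonnegative entire solution of $-\Delta z=z^q$ or of $-\Delta z=\operatorname{sgn}(x_1)z^q$. The first equation has no positive solution for $1<q<\frac{N+2}{N-2}$, by the theorem of Gidas and Spruck \cite{gs1}. The second is excluded by Lemma~\ref{lem:liouville}. Hence $(M_n)$ is bounded.

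Every subsequence of $(w_n)$ therefore has a further subsequence that converges in $\mathcal C^1_{loc}$ to a nontrivial nonnegative solution of \eqref{lim}. By Theorem~\ref{thm:limit}, the whole sequence converges to $U$. The convergence is uniform, because $w_n\le C(|x|-1)^{-a}$ for $|x|>1$ by \eqref{KO}. Finally, the middle term in \eqref{test} tends to
\[
\int_{B_1}U^{2p}=\irn|\nabla U|^2+\int_{|x|>1}U^{2p}.
\]
By weak lower semicontinuity, each of the two terms on the left of \eqref{test} converges to the corresponding term for $U$. Thus $w_n\to U$ in $E$.
\end{proof}

\begin{corollary}\label{cor:bounds}
There are $0<c_0\le1\le C_0$, depending only on $N$ and $p$, with the following property. Given $\eta\in(0,1]$, for all small $\eps$ and all $P\in\cP$, every solution of \eqref{frozen} satisfies $w\le(1+\eta)U$ in $\rn$, and
\begin{equation}\label{bounds}
v\le C_0\mu^{-a/2}\max\{\eps,|x-y|\}^{-a}\ \text{ in }\rn,\qquad v\ge c_0\mu^{-a/2}\eps^{-a}\ \text{ in }\overline B_\eps(y).
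\end{equation}
\end{corollary}

\begin{proof}
For small $\eps$ we have $\frac12U(1)\le w\le(1+\eta)U$ in $\overline B_1$. Outside $B_1$, $w$ is a subsolution and $(1+\eta)U$ is a supersolution of $\Delta u=u^q$. The claims follow from comparison and \eqref{decay0}.
\end{proof}

When $p<p_S$ we have a singular lower barrier. Set
\[
t:=\min\{c_0,(L/2)^{a/2}\},\qquad\Psi_r(x):=t\big(|x|^{-a}-r^{-a}\big).
\]

\begin{lemma}\label{lem:barrier}
Let $p<p_S$. At every point with $0<|x-y|<r$ and
\begin{equation}\label{small}
\omega^2r^2+t^{p-2}r^{a+1}P(x)\le L/2,
\end{equation}
the function $\psi=\Psi_r(\,\cdot-y)$ satisfies $\Delta\psi\ge\omega^2\psi+\psi^q+P\psi^{p-1}$. In particular, let $\mu=1$, let \eqref{small} hold a.e.\ in $B_r(y)$, and let $v$ be a solution of \eqref{frozen} that satisfies \eqref{bounds}. Then $v\ge\Psi_r(\,\cdot-y)$ for $\eps\le|x-y|\le r$.
\end{lemma}

\begin{proof}
With $s=|x-y|$ we have $\Delta\psi=Lts^{-a-2}$ and $0<\psi\le ts^{-a}$. Hence $\psi^q\le\frac12\Delta\psi$, and
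\[
\omega^2\psi+P\psi^{p-1}\le ts^{-a-2}\big(\omega^2s^2+t^{p-2}s^{a+1}P\big)\le\tfrac12\Delta\psi.
\]
The last statement follows by comparison.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $3\delta_0:=\min_{j\ne i}|y_i-y_j|$. For $j\neq i$ and $\eps_n<\delta_0$ we have $\Delta v_{n,j}\ge\mu_jv_{n,j}^q$ in $B_{2\delta_0}(y_i)$. By \eqref{KO}, the potentials $P_n:=\sum_{j\ne i}|\lambda_{ij}|v_{n,j}^p$ are uniformly bounded in $B_{\delta_0}(y_i)$. Since $v_{n,i}$ solves \eqref{frozen} with $\omega=1$ and this potential, Proposition~\ref{prop:conv} gives the convergence. Corollary~\ref{cor:bounds} and Lemma~\ref{lem:decay} give, for every $\delta>0$,
\begin{equation}\label{far}
\limsup_{n\to\infty}\ \sup_{|x-y_i|\ge\delta}\ \mu_i^{1/2}|x-y_i|\,v_{n,i}(x)^{p-1}\le\sqrt{L^+}.
\end{equation}
This proves the statement for $p\ge p_S$. If $p<p_S$, apply Lemma~\ref{lem:barrier} to $\mu_i^{a/2}v_{n,i}$ with a small fixed $r$, and take $\delta=r/2$.
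\end{proof}

\section{Uniqueness of nonnegative solutions}\label{sec:unique}

We write $\|\vp\|^2:=\irn|\nabla\vp|^2$. The next lemma shows that the region of attraction does not contribute to the difference of two solutions.

\begin{lemma}\label{lem:diff}
Let $\eps_n\to0$, and let $v_n$ and $\wt v_n$ solve \eqref{frozen} with $\eps=\eps_n$ and potentials $P_n,\wt P_n\in\cP$. Let $N_n>0$ satisfy $N_n\ge\|v_n-\wt v_n\|$, and set
\[
\vp_n:=\frac{v_n-\wt v_n}{N_n},\qquad f_n:=\frac{(\wt P_n-P_n)\,\wt v_n^{\,p-1}}{N_n}.
\]
If $\eps_n^{(N+2)/2}f_n(y+\eps_n\,\cdot\,)\to0$ in $L^1_{loc}(\rn)$, then $\|\vp_n\|^2\le\irn f_n\vp_n+o(1)$.
\end{lemma}

\begin{proof}
Subtracting the two equations gives
\begin{equation}\label{diff}
-\Delta\vp_n+\omega^2\vp_n+P_n\,\frac{v_n^{p-1}-\wt v_n^{\,p-1}}{N_n}=\mu Q_{\eps_n}(x-y)c_n\vp_n+f_n,
\end{equation}
where $c_n:=q\int_0^1(sv_n+(1-s)\wt v_n)^{q-1}ds\ge0$. The functions $\psi_n:=\eps_n^{(N-2)/2}\vp_n(y+\eps_n\,\cdot\,)$ satisfy $\|\psi_n\|\le1$. By Proposition~\ref{prop:conv}, $\eps_n^2\mu c_n(y+\eps_n\,\cdot\,)\to qU^{q-1}$ uniformly. On compact sets of the rescaled variable, $v_n$ and $\wt v_n$ are both comparable to $\eps_n^{-a}$. So, after rescaling, the term in \eqref{diff} containing $P_n$ is bounded there by $C\eps_n^{ap}|\psi_n|$.

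Therefore every weak limit of $(\psi_n)$ solves the linearized equation, and it vanishes by Theorem~\ref{thm:limit}. In particular, $\psi_n\to0$ in $L^2(B_1)$. Now test \eqref{diff} with $\vp_n$. The term containing $P_n$ has the sign of $\vp_n$, and $Q_{\eps_n}<0$ outside $B_{\eps_n}$. Hence $\|\vp_n\|^2\le C\int_{B_1}\psi_n^2+\irn f_n\vp_n$.
\end{proof}

\begin{corollary}\label{cor:scalar}
For all small $\eps$ and all $P\in\cP$, problem \eqref{frozen} has exactly one solution.
\end{corollary}

\begin{proof}
Uniqueness follows by contradiction from Lemma~\ref{lem:diff}, with $P_n=\wt P_n$ and $\|\vp_n\|=1$. For existence, consider the $\mathcal C^1$-functional on $H^1(\rn)$ given by
\[
I(v):=\frac12\irn(|\nabla v|^2+\omega^2v^2)+\frac1p\irn P|v|^p+\frac\mu{2p}\int_{|x-y|>\eps}|v|^{2p}-\frac\mu{2p}\int_{B_\eps(y)}(v^+)^{2p}.
\]
It has the mountain pass geometry, and $I(v)-\frac1{2p}I'(v)v\ge c\|v\|_{H^1}^2$. Its derivative is the sum of a strongly monotone map and a compact map, so the Palais--Smale condition holds. Thus $I$ has a nontrivial critical point. Testing with its negative part shows that it is nonnegative.
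\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
A nonnegative solution exists by \cite[Theorem 1.1]{css}. Suppose that $\boldsymbol v_n\ne\wt{\boldsymbol v}_n$ are nonnegative solutions for $\eps_n\to0$. Set $\vp_{n,i}:=(v_{n,i}-\wt v_{n,i})/N_n$, where $N_n$ is chosen so that $\sum_i\|\vp_{n,i}\|^2=1$, and set $m_{n,i}:=\max\{v_{n,i},\wt v_{n,i}\}$. For the $i$-th equation, the function $f_n$ of Lemma~\ref{lem:diff} satisfies
\[
|f_{n,i}|\le p\sum_{j\ne i}|\lambda_{ij}|\,m_{n,i}^{p-1}m_{n,j}^{p-1}|\vp_{n,j}|.
\]
By \eqref{bounds}, $m_{n,i}^{p-1}\le C/\max\{\eps_n,|x-y_i|\}$ for every $i$. Hence, on compact sets,
\[
\eps_n^{(N+2)/2}|f_{n,i}(y_i+\eps_nx)|\le C\eps_n\sum_{j\ne i}\eps_n^{(N-2)/2}|\vp_{n,j}(y_i+\eps_nx)|,
\]
and the right-hand side tends to $0$ in $L^{2^*}$. Applying Lemma~\ref{lem:diff} and summing over $i$, we obtain
\begin{equation}\label{cross}
1\le p\sum_{\substack{i,j=1\\ j\ne i}}^\ell|\lambda_{ij}|\irn m_{n,i}^{p-1}m_{n,j}^{p-1}|\vp_{n,i}||\vp_{n,j}|+o(1).
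\end{equation}

Fix a small $\delta>0$. In $B_\delta(y_i)$ we have $m_{n,i}^{p-1}m_{n,j}^{p-1}\le C\delta|x-y_i|^{-2}$, with $C$ independent of $\delta$. The analogous bound holds in $B_\delta(y_j)$. Outside these two balls, \eqref{far} gives
\[
m_{n,i}^{p-1}m_{n,j}^{p-1}\le\frac{L^++o(1)}{\sqrt{\mu_i\mu_j}\,|x-y_i||x-y_j|}.
\]
We insert these bounds in \eqref{cross} and use Hardy's inequality $\irn|x-y|^{-2}\vp^2\le\frac4{(N-2)^2}\|\vp\|^2$. This yields
\[
1\le\frac{4pL^+\kappa}{(N-2)^2}+C\delta+o(1).
\]
Letting $n\to\infty$ and then $\delta\to0$, we contradict the hypothesis.
\end{proof}

\begin{remark}
\emph{The centers have to be distinct. Let $\ell=2$, $y_1=y_2$ and $\mu_1=\mu_2\le|\lambda_{12}|$. Testing the first equation with $v_1$ shows that no solution has $v_1=v_2$. So, for every $\eps$ and $p$, exchanging the components of a nonnegative solution gives a second one.}
\end{remark}

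\section{Nonuniqueness below the Serrin exponent}\label{sec:non}

In this section $1<p<p_S$. In particular, $p<2$ and $(N-2)p<N-1$.

We first describe the construction informally. One species $X$ has its center outside the unit ball. Many species $Y_j$ have their centers on the unit sphere, at mutual distances of order $h$. We arrange for two states to coexist. In the first, $X$ confines each $Y_j$ to a ball much smaller than $h$, and passes between these balls. In the second, the $Y_j$ spread out and keep $X$ of order $h$ in the unit ball. For this to work, $Y_j$ must behave like a small multiple of $|x-x_j|^{2-N}$ near its center $x_j$, rather than like $|x-x_j|^{-a}$. We achieve this by surrounding $x_j$ with an almost closed wall. The wall is made of further species $Z_z$, which one last species $V$ confines to tiny balls.

\subsection{Three auxiliary estimates}

The first estimate is the usual dead core lemma; compare \cite[Proposition 3.1]{tvy}. Let $b:=\frac2{2-p}$ and $C_*:=b(b+N-2)$.

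\begin{lemma}\label{lem:dead}
If $0\le u\le M$ and $\Delta u\ge\Lambda u^{p-1}$ in $B_r(x)$, and $\Lambda r^2\ge C_*M^{2-p}$, then $u(x)=0$.
\end{lemma}

\begin{proof}
The function $M(|\cdot-x|/r)^b$ is a supersolution.
\end{proof}

For $h\in(0,\frac1{10})$, let $\{x_1,\ldots,x_n\}$ be a maximal subset of $\partial B_1$ whose points are at mutual distances at least $h$. Set
\[
\cA_j:=\{h/16\le|x-x_j|\le h/4\}.
\]
A ball of radius $r\ge h/2$ contains at most $C(r/h)^{N-1}$ of these points. A dyadic summation therefore gives
\begin{equation}\label{sum}
\sum_{j:\ |x-x_j|\ge h/2}|x-x_j|^{2-N}\le Ch^{1-N}\qquad\text{for }x\in B_2.
\end{equation}

\begin{lemma}\label{lem:screen}
There is $M_0=M_0(N,p)$ with the following property. If $u\in\mathcal C(\overline B_2)$, $0\le u\le C_0$ and $\Delta u\ge h^{-p}\one_{\bigcup_j\cA_j}u^{p-1}$ in $B_2$, then $u\le M_0h$ in $B_{1+h}$.
\end{lemma}

\begin{proof}
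The maximum $M$ of $u$ in $\overline B_{1+h}$ is attained at some $x_0\in\partial B_{1+h}$. In the annulus $1+h<|x|<2$ we compare $u$ with $M+C((1+h)^{2-N}-|x|^{2-N})$. This gives $u\le M+C'h$ in $B_{4h}(x_0)$, with $C'=C'(N,p)$.

The function $g:=M+C'h-u$ is nonnegative and superharmonic in this ball, and $g(x_0)=C'h$. So its average is at most $C'h$, and
\[
|\{x\in B_{4h}(x_0):u<M/2\}|\le\frac{2C'h}M|B_{4h}|.
\]
By maximality of $\{x_j\}$, some $\cA_j$ is contained in $B_{3h}(x_0)$. If $M/h$ exceeds a constant depending only on $N$ and $p$, then $u\ge M/2$ on at least half of $\cA_j$. The Green function of $B_{4h}(x_0)$ with pole $x_0$ is at least $ch^{2-N}$ on $\cA_j$. Hence
\[
C'h=g(x_0)\ge ch^{2-N-p}\int_{\cA_j}u^{p-1}\ge c'h^{2-p}M^{p-1},
\]
and $M/h$ is bounded in this case too.
\end{proof}

Next we build the wall. We fix the following constants, which depend only on $N$ and $p$:
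\[
t_1:=t(2^a-1),\qquad c_1:=\tfrac t2(6^{-a}-7^{-a}),\qquad\gamma:=C_*C_0^{2-p}c_1^{-p},
\]
and $\theta\in(0,\frac12)$ such that $t^{p-2}(2\theta)^{a+1}\gamma C_0^p\le L/4$. For $s\in(0,1)$ and $\rho>0$ set
\begin{align*}
W_s&:=\{1\le|\zeta|\le2,\ \zeta_N\le(1-s)|\zeta|\},&\Omega_s&:=B_5\sm(\overline B_{1/2}\cup W_s),\\
\cZ_{s,\rho}&:=\{z\in8\rho\mathbb Z^N:B_{4\rho}(z)\subset W_s\},&F_{s,\rho}&:=\textstyle\bigcup_{z\in\cZ_{s,\rho}}B_{\theta\rho}(z).
\end{align*}
Thus $W_s$ is a spherical shell with a conical opening, and $\Omega_s$ is a connected Lipschitz domain. The point of the next lemma is that the ratio of its two bounds does not depend on $k_0$.

\begin{lemma}\label{lem:wall}
There is $C_1=C_1(N,p)\ge1$ with the following property. For every $k_0>0$ there exist $s\in(0,1)$, $k\in(0,k_0)$, $\rho\in(0,\frac18)$ and $\eta>0$ such that, for all nonnegative $\mathcal C^1$-functions $u$ on $\{|\zeta|>\frac14\}$:
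\begin{itemize}
\item[$(i)$] if $u\le C_0|\zeta|^{-a}$ and $\Delta u\ge u^q+\rho^{-1}\one_{F_{s,\rho}}u^{p-1}$, then $u\le C_1k$ on $\partial B_3$;
\item[$(ii)$] if $\Delta u\le u^q+\eta$ in $\Omega_s$ and $u\ge t_1$ on $\partial B_{1/2}$, then $u\ge k/C_1$ on $\partial B_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi$ solve $\Delta\Phi=\Phi^q$ in $\Omega_s$, with $\Phi=t_1$ on $\partial B_{1/2}$ and $\Phi=0$ on the rest of the boundary. It is obtained by convex minimization, is continuous up to the boundary, and satisfies $0<\Phi\le t_1$ in $\Omega_s$. Set $k:=\Phi(3e_1)$. Harnack's inequality in the annulus $2<|\zeta|<5$ gives $H=H(N,p)\ge1$ such that
\[
k/H\le\Phi\le Hk\qquad\text{for }\tfrac52\le|\zeta|\le\tfrac72.
\]
Extended by zero to $W_s$, the function $\Phi$ is subharmonic in $B_5\sm\overline B_{1/2}$. The mean value inequality on balls of radius $\frac12$ centered on $\partial B_{3/2}$ shows that $\max_{\partial B_{3/2}}\Phi\to0$ as $s\to0$. By the maximum principle, $k\to0$. We fix $s$ so that $k<k_0$, and set $M:=2^aC_0/t_1\ge1$ and $C_1:=3MH$.

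$(ii)$: Comparison gives $u\ge\Phi-\frac\eta{2N}(25-|\zeta|^2)$ in $\Omega_s$. So it suffices to take $\eta:=Nk/(25H)$.

$(i)$: Suppose that the claim fails for $\rho_n\to0$ and functions $u_n$. Along a subsequence, $b_n:=\max_{\partial B_3}u_n\to b_\infty\ge C_1k$. The $u_n$ are uniformly bounded and subharmonic, hence bounded in $H^1_{loc}(\{|\zeta|>\frac14\})$. We may assume that $u_n\to u$ weakly in this space, in $L^2_{loc}$ and a.e. Then $\Delta u\ge u^q$.

Testing the inequality for $u_n$ with a fixed cut-off function gives $\int_{F_{s,\rho_n}}u_n^{p-1}\le C\rho_n$. Moreover, $\one_{F_{s,\rho_n}}$ converges weakly$^*$ in $L^\infty$ to a positive multiple of $\one_{W_s}$. Therefore $u=0$ a.e.\ in $W_s$.

In the sense of traces, $u\le Mt_1$ on $\partial B_{1/2}$ and, by \eqref{ext}, $u\le\frac35b_\infty$ on $\partial B_5$. The function $M\Phi+\frac35b_\infty$ is a supersolution of $\Delta u=u^q$, and $(u-M\Phi-\frac35b_\infty)^+\in H^1_0(\Omega_s)$. Testing with the latter gives $u\le M\Phi+\frac35b_\infty$ in $\Omega_s$. Now apply the mean value inequality to $u_n$ on balls of radius $\frac12$ centered on $\partial B_3$, and pass to the limit. We get $b_\infty\le MHk+\frac35b_\infty$. So $b_\infty\le\frac52MHk<C_1k$, a contradiction.
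\end{proof}

\subsection{Choice of the system}

The parameters are chosen in the following order.

\emph{The constants $K$ and $\tau$.} As $p<2$, we can fix $K\ge1$ such that
\begin{equation}\label{K}
K^p\ge256\,C_*M_0^{2-p}\qquad\text{and}\qquad M_0^p(8^{N-2}K)^{p-1}\le NK.
\end{equation}
Set $C_2:=3^{N-2}C_1^2K$. We also fix $\tau$ with
\begin{equation}\label{tau}
\frac{p-1}{N-(N-2)p}<\tau<\frac p{2N-2-(N-2)p}.
\end{equation}
Clearing denominators shows that \emph{this interval is nonempty precisely when $p<p_S$}. Its right endpoint is then smaller than $\frac1{N-2}$.

\emph{The spacing $h$.} Put $R:=h^{1+\tau}$ and $d:=h^3$. For small $h$ we have
\begin{equation}\label{h1}
5d\le R\le h/16,\qquad M_0h<c_1,\qquad h^{-2p}c_1^pR^2\ge C_*\big(C_2h^{N-1}R^{2-N}\big)^{2-p}.
\end{equation}
The last inequality holds because $2-2p+2\tau<(2-p)(1-(N-2)\tau)$, which is the upper bound in \eqref{tau}. Define
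\[
f(x):=h^{-2p}\big(C_2h^{N-1}|x|^{2-N}\big)^p\,\one_{B_{2R}}(x),\qquad\chi(x):=(-\Delta)^{-1}f(x)+(3d/|x|)^{N-2},
\]
where $(-\Delta)^{-1}f$ is the Newtonian potential of $f$. Since $f$ is radial, Newton's theorem gives $0\le\chi\le m_h|x|^{2-N}$, with
\[
m_h\le C\big(h^{N-p+\tau(N-(N-2)p)}+h^{3(N-2)}\big)=o(h^{N-1}).
\]
Here we used the lower bound in \eqref{tau}. Also $R^{2-N}\le h^{1-N}$. So, by \eqref{sum}, for small $h$ we have
\begin{equation}\label{h2}
\sum_{j=1}^n\chi(x-x_j)\le c_1\qquad\text{whenever }R\le|x-x_i|\le3R\text{ for some }i.
\end{equation}
We fix $h$ so that \eqref{h1} and \eqref{h2} hold.

\emph{The walls.} Let $s,k,\rho,\eta$ be given by Lemma~\ref{lem:wall}, and define $\sigma$ by
\begin{equation}\label{sigma}
\sigma d^{-a}k=C_1Kh^{N-1}d^{2-N}.
\end{equation}
We take $k_0$ so small that
\begin{equation}\label{sigma2}
\sigma\ge K\qquad\text{and}\qquad\sigma^{-2/a}\big(Kh^{N-1}d^{2-N}\big)^q\le K/h.
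\end{equation}
Put $\varrho:=\rho d$, $\cZ_j:=x_j+d\,\cZ_{s,\rho}$ and $\cZ:=\bigcup_j\cZ_j$. Define $\nu$, $\Gamma_1$ and $\Gamma_2$ by
\[
\nu:=t(1-2^{-a})(\theta\varrho)^{-a},\qquad d^2(\sigma d^{-a})^{p-2}\,\Gamma_1\nu^p=\rho^{-1},\qquad\Gamma_2:=\gamma\varrho^{-a-1}.
\]

\emph{The coefficients.} Let $S>1$ be large. We consider \eqref{sys} with the linear term $v_i$ replaced by $\omega^2v_i$, where $\omega:=1/S$. This is harmless. If $\boldsymbol v$ solves the modified system, then $\omega^{-a}\boldsymbol v(\,\cdot/\omega)$ solves \eqref{sys} with centers $\omega y_i$ and radius $\omega\eps$.

The system has $\ell=2+n+\#\cZ$ components, which we write as follows.
\[
\begin{array}{c|cccc}
\text{component }v_i&X&Y_j\ \ (1\le j\le n)&S\,Z_z\ \ (z\in\cZ)&S^2\,V\\ \hline
\text{center }y_i&4e_1&x_j&z&-4e_1\\
\mu_i&1&\sigma^{-2/a}&S^{-2/a}&S^{-4/a}
\end{array}
\]
The symmetric coupling constants are
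\[
\lambda_{X,Y_j}:=-h^{-2p},\qquad\lambda_{Y_j,Z_z}:=-\Gamma_1S^{-p}\ \ (z\in\cZ_j),\qquad\lambda_{Z_z,V}:=-\Gamma_2S^{2-3p},
\]
and $-S^{-5}$ for all other pairs.

We use $\boldsymbol u=(u_i)=(X,(Y_j),(Z_z),V)$ as the unknown. If $v_i=s_iu_i$, then the coefficient of $u_l^pu_i^{p-1}$ in the equation for $u_i$ is $|\lambda_{il}|s_l^ps_i^{p-2}$. So the system says that each $u_i$ solves \eqref{frozen} with $y=y_i$, $\mu=\sigma_i^{-2/a}$ and $P=P_i(\boldsymbol u)$. Here $\sigma_i:=\sigma$ for the components $Y_j$, $\sigma_i:=1$ for the others, and
\begin{equation}\label{pot}
\begin{aligned}
P_X&=h^{-2p}\sum_{j}Y_j^p+G_X,&\qquad P_{Y_j}&=h^{-2p}X^p+\Gamma_1\sum_{z\in\cZ_j}Z_z^p+G_{Y_j},\\
P_{Z_z}&=\Gamma_2V^p+G_{Z_z},&P_V&=G_V.
\end{aligned}
\end{equation}
Each remainder $G_i$ is a linear combination of the $u_l^p$, $l\ne i$, with nonnegative coefficients that are $O(S^{-1})$. Indeed, the reverse effects of the last two couplings have coefficients $\Gamma_1S^{-2}$ and $\Gamma_2S^{-2}$, and the other coefficients are at most $S^{2p-5}$.

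\subsection{Two invariant sets}

Let $\cK$ be the set of all $\boldsymbol u\in L^2(\rn)^\ell$ that satisfy the following conditions a.e.
\begin{itemize}
\item[$(a)$] $0\le u_i\le C_0\sigma_i\max\{\eps,|x-y_i|\}^{-a}$ in $\rn$, and $u_i\le C_0\sigma_ie^{\omega(5-|x|)}$ for $|x|\ge5$.
\item[$(b)$] For each $z\in\cZ$: \ $V\ge c_1$ for $\varrho\le|x-z|\le3\varrho$, \ $Z_z\ge\nu$ in $B_{\theta\varrho}(z)$, \ and $Z_z=0$ outside $B_{2\varrho}(z)$.
\end{itemize}
Let $\cK_1$ and $\cK_2$ be the subsets of $\cK$ defined, respectively, by the following conditions, for all $j$.
\begin{itemize}
\item[$(c_1)$] $X\ge c_1$ for $R\le|x-x_j|\le3R$, \ $Y_j\le C_2h^{N-1}|x-x_j|^{2-N}$ outside $B_{3d}(x_j)$, \ and $Y_j=0$ outside $B_{2R}(x_j)$.
\item[$(c_2)$] $X\le M_0h$ in $B_{1+h}$, \ $X=0$ in $B_{h/8}(x_j)$, \ and $Y_j\ge Kh$ in $\cA_j$.
\end{itemize}
These sets are closed and convex, and they are disjoint by \eqref{h1}. For small $\eps$ they are nonempty: take each component equal to its prescribed lower bound where it has one, and zero elsewhere.

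By $(a)$, for $\boldsymbol u\in\cK$ we have
\begin{equation}\label{G}
0\le G_i\le CS^{-1}\sum_{l\ne i}|x-y_l|^{-a-1},
\end{equation}
with $C$ independent of $S$ and $\eps$. Also, $P_i(\boldsymbol u)\in L^2\cap L^\infty$, and it is bounded in a fixed ball around $y_i$, independently of $\boldsymbol u$ and $\eps$. So, for fixed $S$ and small $\eps$, Corollary~\ref{cor:scalar} provides a unique solution $\wh u_i$ of \eqref{frozen} with potential $P_i(\boldsymbol u)$, and this solution satisfies \eqref{bounds}. We set
\[
\cT\boldsymbol u:=(\wh u_i)=(\wh X,(\wh Y_j),(\wh Z_z),\wh V).
\]

\begin{proposition}\label{prop:inv}
There is $S$ such that $\cT(\cK_1)\subset\cK_1$ and $\cT(\cK_2)\subset\cK_2$ for all small $\eps$.
\end{proposition}

\begin{proof}
By \eqref{G}, both $\omega$ and $G_i$ tend to zero as $S\to\infty$, uniformly on any set at positive distance from the centers $y_l$, $l\ne i$. We use this finitely many times, on sets whose distance from those centers is bounded below independently of $S$, $\eps$ and $\boldsymbol u$. This determines $S$, and $\eps$ is chosen afterwards. Note that in $\overline B_2$ we have $\wh X\le C_0$, $V\le C_0$ and $2c_1\le\Psi_7(x\pm4e_1)\le1$.

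\emph{Step 1: condition $(a)$.} The first bound is in \eqref{bounds}. The second follows by comparison in $\{|x|>5\}$, because $\Delta\wh u_i\ge\omega^2\wh u_i$ there, while $\Delta e^{-\omega|x|}\le\omega^2e^{-\omega|x|}$.

\emph{Step 2: the bound for $\wh V$.} Choose $\delta\in(0,\varrho)$ with $\ell(\delta/\varrho)^{N-2}\le c_1$, and set
\[
\psi(x):=\Psi_7(x+4e_1)-\sum_{y_l\in B_2}\big(\delta/|x-y_l|\big)^{N-2}.
\]
Let $O$ be the ball $B_7(-4e_1)$ with $\overline B_\eps(-4e_1)$ and the balls $\overline B_\delta(y_l)$, $y_l\in B_2$, removed. For large $S$, \eqref{small} holds in $O$ with $r=7$ and $P=G_V$. The subtracted function is positive and harmonic in $O$, so $\psi$ is a subsolution where it is positive. On $\partial B_\eps(-4e_1)$ we have $\psi\le\wh V$ by \eqref{bounds}, and $\psi\le0$ on the rest of $\partial O$. Thus $\wh V\ge\psi$ in $O$. The annuli in $(b)$ are at distance at least $\varrho$ from all centers, so $\wh V\ge c_1$ on them.

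\emph{Step 3: the bounds for $\wh Z_z$.} For $\varrho\le|x-z|\le3\varrho$ we have $\wh Z_z\le C_0\varrho^{-a}$ and $P_{Z_z}\ge\Gamma_2c_1^p$. The choice of $\gamma$ gives $\Gamma_2c_1^p\varrho^2=C_*(C_0\varrho^{-a})^{2-p}$. By Lemma~\ref{lem:dead}, $\wh Z_z=0$ on $\partial B_{2\varrho}(z)$. By \eqref{ext}, it also vanishes outside this sphere.

By the choice of $\theta$, for large $S$ the inequality \eqref{small} holds in $B_r(z)$ with $r=2\theta\varrho$ and $P=P_{Z_z}$. Lemma~\ref{lem:barrier} and \eqref{bounds} give $\wh Z_z\ge\nu$ in $B_{\theta\varrho}(z)$. So $\cT\boldsymbol u$ satisfies $(b)$.

In Steps 4 and 7 we use the function $u(\zeta):=\sigma^{-1}d^a\,\wh Y_j(x_j+d\zeta)$. It satisfies $u\le C_0|\zeta|^{-a}$ and
\begin{equation}\label{unit}
\Delta u=d^2\omega^2u+u^q+d^2(\sigma d^{-a})^{p-2}P_{Y_j}(x_j+d\zeta)\,u^{p-1}\qquad\text{for }|\zeta|>\tfrac14.
\end{equation}

\emph{Step 4: $\wh Y_j$ for $\boldsymbol u\in\cK_1$.} By $(b)$ and the choice of $\Gamma_1$, Lemma~\ref{lem:wall}$(i)$ applies to $u$. Together with \eqref{sigma} and \eqref{ext}, it gives $\wh Y_j\le C_2h^{N-1}|x-x_j|^{2-N}$ outside $B_{3d}(x_j)$. In particular, for $R\le|x-x_j|\le3R$ we have $\wh Y_j\le C_2h^{N-1}R^{2-N}$, and $P_{Y_j}\ge h^{-2p}c_1^p$ there. By \eqref{h1}, Lemma~\ref{lem:dead} and \eqref{ext}, $\wh Y_j=0$ outside $B_{2R}(x_j)$.

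\emph{Step 5: $\wh X$ for $\boldsymbol u\in\cK_1$.} Let $O$ be the ball $B_7(4e_1)$ with $\overline B_\eps(4e_1)$ and the balls $\overline B_{3d}(x_j)$ removed. Its distance from the other centers is at least $d$. So, for large $S$, \eqref{small} holds in $O$ with $r=7$ and $P=G_X$. Set
\[
\psi(x):=\Psi_7(x-4e_1)-\sum_j\chi(x-x_j).
\]
By $(c_1)$ we have $h^{-2p}Y_j^p\le f(\,\cdot-x_j)$ in $O$, and $\psi\le1$ on the support of $f(\,\cdot-x_j)$. Hence, in $O\cap\{\psi>0\}$,
\[
\Delta\psi=\Delta\Psi_7(x-4e_1)+\sum_jf(x-x_j)\ge\omega^2\psi+\psi^q+P_X\psi^{p-1}.
\]
Since $\chi\ge1$ on $\partial B_{3d}$, we have $\psi\le\wh X$ on $\partial O$. So $\wh X\ge\psi$ in $O$, and \eqref{h2} gives $\wh X\ge c_1$ for $R\le|x-x_j|\le3R$. This proves that $\cT(\cK_1)\subset\cK_1$.

\emph{Step 6: $\wh X$ for $\boldsymbol u\in\cK_2$.} Now $P_X\ge K^ph^{-p}$ in every $\cA_j$. Lemma~\ref{lem:screen} gives $\wh X\le M_0h$ in $B_{1+h}$. The balls of radius $h/16$ centered on $\partial B_{h/8}(x_j)$ lie in $\cA_j$. By \eqref{K} and Lemma~\ref{lem:dead}, $\wh X=0$ on this sphere. Being subharmonic, $\wh X$ vanishes in $B_{h/8}(x_j)$.

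\emph{Step 7: $\wh Y_j$ for $\boldsymbol u\in\cK_2$.} By $(b)$ and $(c_2)$, we have $P_{Y_j}=G_{Y_j}$ in $B_{5d}(x_j)\sm(x_j+dW_s)$. This set is at distance at least $4\varrho$ from the other centers. For large $S$ we may thus apply Lemma~\ref{lem:barrier}, with $r=d$, to $\sigma^{-1}\wh Y_j$, whose potential is $\sigma^{p-2}P_{Y_j}$. We get $u\ge t_1$ on $\partial B_{1/2}$. By \eqref{unit}, we also have $\Delta u\le u^q+\eta$ in $\Omega_s$ for large $S$. Lemma~\ref{lem:wall}$(ii)$ and \eqref{sigma} give
\[
\wh Y_j\ge Kh^{N-1}d^{2-N}\qquad\text{on }\partial B_{3d}(x_j).
\]

In the annulus $O:=\{3d<|x-x_j|<h/2\}$ consider
\[
\psi(x):=Kh\Big(|\xi|^{2-N}+|\xi|^2-2^{N-2}-\tfrac14\Big),\qquad\xi:=\frac{x-x_j}h.
\]
Then $\Delta\psi=2NK/h$ and $0\le\psi\le Kh|\xi|^{2-N}\le Kh^{N-1}d^{2-N}$ in $O$. Moreover, $\psi=0$ on the outer sphere, so $\psi\le\wh Y_j$ on $\partial O$.

The functions $Z_z$, $z\in\cZ_j$, vanish in $O$, and $X$ vanishes for $|\xi|<\frac18$. So $(c_2)$, \eqref{K}, \eqref{sigma2} and \eqref{G} give, in $O$ and for large $S$,
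\[
h^{-2p}X^p\psi^{p-1}\le\frac{M_0^p(8^{N-2}K)^{p-1}}h\le\frac{NK}h,\qquad\sigma^{-2/a}\psi^q\le\frac Kh,\qquad\omega^2\psi+G_{Y_j}\psi^{p-1}\le\frac Kh.
\]
As $N+2\le2N$, the function $\psi$ is a subsolution, and $\wh Y_j\ge\psi$ in $O$. Finally, $\cA_j\subset O$ and $\psi\ge Kh$ in $\cA_j$. This proves that $\cT(\cK_2)\subset\cK_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
Fix $S$ and a small $\eps$ as in Proposition~\ref{prop:inv}. Testing \eqref{frozen} with $\wh u_i$ and using \eqref{bounds}, we see that $\cT(\cK)$ is bounded in $H^1(\rn)^\ell$. By the exponential bound in $(a)$, it is relatively compact in $L^2(\rn)^\ell$.

The map $\cT$ is continuous. Indeed, let $\boldsymbol u_n\to\boldsymbol u$ in $\cK$. By $(a)$, $P_i(\boldsymbol u_n)\to P_i(\boldsymbol u)$ in $L^2(\rn)$. Every limit point of $(\cT\boldsymbol u_n)_i$ solves the equation in \eqref{frozen} with potential $P_i(\boldsymbol u)$, and it is nontrivial by \eqref{bounds}. By Corollary~\ref{cor:scalar}, it equals $(\cT\boldsymbol u)_i$.

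Schauder's theorem now gives a fixed point of $\cT$ in $\cK_1$ and another in $\cK_2$. Each yields a nonnegative solution of the system, with all components nontrivial. This settles the case $m=1$.

For general $m$, take $m$ copies of the configuration, translated by $20e_2,40e_2,\ldots,20me_2$. Give the coupling constant $-S^{-5}$ to all pairs from different copies, and translate the conditions $(a)$, $(b)$, $(c_1)$ and $(c_2)$ along with each copy. The new terms enter only the remainders $G_i$, which still satisfy \eqref{G}. The centers of each copy are at positive distance from the regions where the smallness of $G_i$ is used for the other copies. So the proof of Proposition~\ref{prop:inv} applies to each copy. Choosing $(c_1)$ or $(c_2)$ independently in each copy gives $2^m$ disjoint invariant sets, and hence $2^m$ solutions.
\end{proof}

\appendix

\section{A Liouville theorem for a discontinuous weight}

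Liouville theorems for indefinite weights such as $x_1$ are well known; see, e.g., \cite{dl}. We prove the version needed in Proposition~\ref{prop:conv}, following Dancer's moving plane argument for half-spaces \cite{d}.

\begin{lemma}\label{lem:liouville}
If $1<q<\frac{N+2}{N-2}$, the only bounded nonnegative solution of $-\Delta z=\operatorname{sgn}(x_1)z^q$ in $\rn$ is $z=0$.
\end{lemma}

\begin{proof}
Let $z$ be a nontrivial solution. Then $z>0$, and $z$ is bounded in $\mathcal C^{1,\alpha}(\rn)$. For $\lambda\ge0$, define $H_\lambda$ and $x^\lambda$ as in Section~\ref{sec:limit}, and let $d_\lambda(x):=z(x^\lambda)-z(x)$. In $H_\lambda$ we have
\begin{equation}\label{mp}
-\Delta d_\lambda=\operatorname{sgn}(x_1)c_\lambda d_\lambda+2\cdot\one_{\{x_1<0\}}z(x^\lambda)^q,
\end{equation}
where $c_\lambda\geq0$ is bounded, and $c_\lambda\le qz^{q-1}$ wherever $d_\lambda<0$.

We claim that if $d_\lambda$ is negative somewhere in $H_\lambda$, then there is a point $x$ with
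\begin{equation}\label{point}
0<x_1<\lambda,\qquad d_\lambda(x)<0,\qquad qz(x)^{q-1}>(1+\lambda)^{-2}.
\end{equation}
Suppose not. Let $M:=\sup_{H_\lambda}(-d_\lambda)>0$ and
\[
g(x):=\frac{M\big(\lambda^2-(x_1^+)^2\big)}{2(1+\lambda)^2}.
\]
By \eqref{mp}, $(-d_\lambda-g)^+$ is a bounded subharmonic function in the half-space $H_\lambda$ that vanishes on its boundary. So it is zero, by the Phragm\'en--Lindel\"of principle. This gives $M\le M/2$, which is absurd. The claim follows, and in particular $d_0\ge0$ in $H_0$.

Let $\lambda_0$ be the supremum of those $\lambda\geq0$ for which $d_{\lambda'}\ge0$ in $H_{\lambda'}$ for all $\lambda'\in[0,\lambda]$. Assume that $\lambda_0<\infty$. Then $d_{\lambda_0}\ge0$ in $H_{\lambda_0}$, and there are $\lambda_n\downarrow\lambda_0$ and points $x^n$ that satisfy \eqref{point} with $\lambda=\lambda_n$. We translate $z$ in the variables $x_2,\ldots,x_N$ so that $x^n$ lies on the $x_1$-axis. Along a subsequence, $x^n\to\bar x$ and the translates converge in $\mathcal C^1_{loc}$ to a solution $\bar z$. This solution is positive by \eqref{point}, and $\bar d_{\lambda_0}\ge0$ in $H_{\lambda_0}$.

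By \eqref{mp}, $\bar d_{\lambda_0}\not\equiv0$. The strong maximum principle and Hopf's lemma give $\bar d_{\lambda_0}>0$ in $H_{\lambda_0}$ and $\partial_1\bar z>0$ on $\partial H_{\lambda_0}$. However, $d_{\lambda_n}(x^n)<0$ implies that $\bar d_{\lambda_0}(\bar x)\le0$ if $\bar x_1<\lambda_0$, and that $\partial_1\bar z(\bar x)\le0$ if $\bar x_1=\lambda_0$. This contradiction shows that $\lambda_0=\infty$.

Thus $z$ is nondecreasing in $x_1$ for $x_1\ge0$. As $s\to\infty$, the functions $z(\,\cdot+se_1)$ converge to a positive solution of $-\Delta z=z^q$ in $\rn$. This contradicts \cite{gs1}.
\end{proof}

\end{document}
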